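# Constraining the mixing between sterile and tau neutrinos with the atmospheric mass splitting

Claude

*Autonomous unpublished manuscript*

**Abstract.** The mixing of a sterile neutrino with $\nu_\tau$ is least constrained when its mass splitting lies below the atmospheric one. In this range the neutral-current search at DUNE suffers from cancellations. We show that such a state always lowers the splitting inferred from the first $\nu_\mu$ disappearance dip, relative to the reactor value. At second order in the mixing the shift is a sum of squares, for any number of such states, any CP phases and any density profile. For vacuum oscillations we also prove a bound to all orders. We estimate that a 0.6% comparison of atmospheric and reactor splittings would reach $\sin^2\theta_{34}\simeq0.03$–$0.04$, against $0.07$–$0.12$ from DUNE neutral currents. With $\theta_{24}$ and $\delta_{24}$ free, the reach is $|U_{\tau4}|^2\simeq0.04$–$0.08$ for $3\times10^{-4}\lesssim\Delta m^2_{41}/\text{eV}^2\lesssim2.3\times10^{-3}$. The inequalities are derived in full, while these numbers are analytic estimates under stated assumptions.

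## I. Introduction

Sterile neutrinos could exist at any mass scale, and the lightest ones are best sought in oscillations. Their mixing with $\nu_\tau$ is the hardest to test, since no intense $\nu_\tau$ source is available. For an eV-scale state, DeepCore finds $|U_{\tau4}|^2<0.057$ [1], and a recent compilation quotes $0.035$ as the best limit at any mass [2]. For $\Delta m^2_{41}\lesssim3\times10^{-3}$ eV², however, terrestrial data still allow values of $0.14$–$0.23$ [2]. All limits are at 90% CL.

Coloma, Forero and Parke [3] showed that neutral-current (NC) events at the DUNE far detector can reach $\sin^2\theta_{34}\simeq0.12$ with 10% systematic errors, and $0.07$ with 5% errors (see also Ref. [4]). The best case quoted by the DUNE Collaboration, for a heavier state, is $0.067$ [5]. The figures of Ref. [3] assume $\theta_{14}=\theta_{24}=0$. Its authors found that with $\theta_{24}\neq0$ the signal can cancel, both for $\Delta m^2_{41}\ll\Delta m^2_{31}$ and for $\Delta m^2_{41}\simeq\Delta m^2_{31}$. Very light sterile neutrinos have since been studied numerically at accelerators [6] and neutrino telescopes [7, 8], and perturbatively in uniform matter [9].

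In this work we use a different observable: the disagreement between two measurements of the atmospheric splitting. Comparing its $\nu_e$ and $\nu_\mu$ values was proposed as a test of the mass ordering [10]. The closest work to ours, Ref. [11], uses this comparison to measure $|U_{\mu2}|^2$ with three flavors. We also build on the suppression of $\nu_\mu\to\nu_s$ in matter, long used by Super-Kamiokande [12]. To our knowledge, the sum-of-squares formula, the all-orders inequality and the resulting bound on $|U_{\tau4}|^2$ are new.

Section II derives the probabilities, and Sec. III relates them to the fitted splitting. Section IV gives the sensitivities and Sec. V concludes. Two calculations are left to the appendices.

## II. Oscillation probabilities in the $3+N$ framework

We label the new mass states by $j$ and write $a_j=U_{\mu j}$, $b_j=U_{\tau j}$. As in Ref. [3] we set $U_{ej}=0$, so reactors measure the standard splittings. For one new state, $a=s_{24}e^{-i\delta_{24}}$ and $b=c_{24}s_{34}$.

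We treat $\nu_1$ and $\nu_2$ as a single level at

$$m_0^2=m_1^2+y\,\Delta m^2_{21},\qquad y=\frac{|U_{\mu2}|^2}{|U_{\mu1}|^2+|U_{\mu2}|^2}.$$

Then $\Delta m^2=m_3^2-m_0^2$ is the standard effective $\nu_\mu$ splitting [10]. With $M^2$ the mass-squared matrix, define

$$\Delta=\frac{\Delta m^2L}{4E},\qquad X=\frac{2M^2-m_0^2-m_3^2}{\Delta m^2}. \tag{1}$$

The standard levels have $X=\pm1$. We call the new eigenvalues $r_j$ and set $q_j=1-r_j^2$. A state lies *in the gap* if $|r_j|\le1$. The two cancellations of Ref. [3] occur at the edges of the gap.

Let $x\in[0,1]$ be the fraction of the baseline traveled and $Q$ the projector on the sterile flavors. For $\theta_{13}=0$ the electron neutrino decouples. Dropping a common phase,

$$i\psi'=[\Delta X+v(x)Q]\,\psi,\qquad \psi(0)=|\mu\rangle, \tag{2}$$

where $v=G_FN_nL/\sqrt2\simeq0.97\times10^{-4}\,(\rho/\text{g cm}^{-3})(L/\text{km})$. For antineutrinos, $X\to X^*$ and $v\to-v$. Complex conjugation shows that the same replacement accounts for a negative $\Delta$, so we take $\Delta>0$.

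The survival amplitude $S=\langle\mu|\psi\rangle$ obeys $S'=-i\Delta\langle\mu|X|\psi\rangle$. Differentiating again, and using that $1-X^2$ vanishes on the standard levels,

$$S''+\Delta^2S=\Delta W,\qquad W=\Delta\sum_jq_ja_j\langle j|\psi\rangle-v\,\langle\mu|XQ|\psi\rangle. \tag{3}$$

Since $S(0)=1$ and $S'(0)=-i\Delta X_{\mu\mu}$ is imaginary, we have exactly

$$\mathrm{Re}\,S(1)=\cos\Delta+\int_0^1\sin[\Delta(1-x)]\,\mathrm{Re}\,W\,dx. \tag{4}$$

We now count $a_j$, $b_j$ and $\cos2\theta_{23}$ as $O(\eta)$, without expanding in $v$ or $r_j$. Choose the sterile flavor basis so that $|j\rangle=|s_j\rangle+a_j|\mu\rangle+b_j|\tau\rangle+O(\eta^2)$. At zeroth order $X_{\mu\tau}=1$ and $X_{\mu\mu}=X_{\tau\tau}=0$, so $\psi_\mu=\cos\Delta x$ and $\psi_\tau=-i\sin\Delta x$. At first order, the $\mu$ and $\tau$ components of $X|j\rangle=r_j|j\rangle$ give

$$X_{\mu s_j}=-u_j,\qquad X_{\tau s_j}=r_ju_j-q_ja_j,\qquad u_j\equiv b_j-r_ja_j. \tag{5}$$

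Different sterile flavors evolve independently at this order. Omitting the index $j$,

$$i\psi_s'=(r\Delta+v)\psi_s-\Delta u^*\cos\Delta x-i\Delta(ru-qa)^*\sin\Delta x .$$

To solve this equation, introduce

$$f=vu+\Delta qa,\qquad \Phi(x)=\int_0^x(r\Delta+v)\,dx',\qquad h=fe^{-i\Phi}. \tag{6}$$

The substitution $\psi_s=\chi+iu^*\sin\Delta x$ gives $\chi'=-i\Phi'\chi+f^*\sin\Delta x$, with $\chi(0)=0$. Therefore

$$\chi=e^{-i\Phi}\int_0^xh^*(x')\sin\Delta x'\,dx',\qquad \langle j|\psi\rangle=\chi+a^*(\cos\Delta x-ir\sin\Delta x). \tag{7}$$

Each new state thus contributes $\mathrm{Re}(f\chi)+\Delta q|a|^2\cos\Delta x$ to $\mathrm{Re}\,W$. We insert this in Eq. (4), use $\int_0^1\sin[\Delta(1-x)]\cos\Delta x\,dx=\frac12\sin\Delta$, and symmetrize the double integral. The result is $\mathrm{Re}\,S(1)=\cos\Delta+\epsilon\,\Delta\sin\Delta+O(\eta^3)$, with

$$2\epsilon=\sum_j\Big[q_j|a_j|^2+\iint h_j(x)\,G(x,x')\,h_j^*(x')\,dx\,dx'\Big],$$

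$$G(x,x')=\frac{\sin(\Delta x_<)\,\sin[\Delta(1-x_>)]}{\Delta\sin\Delta}.$$

Here $x_<$ and $x_>$ are the smaller and larger of $x,x'$. The kernel $G$ is the Green function of $-\partial_x^2-\Delta^2$ with zero boundary values, so it can be expanded in the modes $\sqrt2\sin n\pi x$. Equation (3) also gives $\mathrm{Im}\,S(1)=\cos2\theta_{23}\sin\Delta+O(\eta^2)$. For $0<\Delta<\pi$, which covers the whole first dip, we obtain our main result:

$$P_{\mu\mu}=1-\sin^22\theta_{23}\,\sin^2[(1-\epsilon)\Delta]+O(\eta^3), \tag{8}$$

$$\boxed{\;2\epsilon=\sum_j\left[(1-r_j^2)\,|U_{\mu j}|^2+\sum_{n\ge1}\frac{2\left|\int_0^1h_j(x)\sin n\pi x\,dx\right|^2}{n^2\pi^2-\Delta^2}\right]\;} \tag{9}$$

For states in the gap, every term is non-negative. No cancellation is possible between mixing angles, between states, or between neutrinos and antineutrinos. The same holds at any mass for states that mix only with $\nu_\tau$.

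Moreover, in matter $\epsilon=0$ requires $q_ja_j=u_j=0$ for all $j$. By Eq. (5), the sterile flavors then decouple at this order.

The probabilities are even in the active-sterile mixing. Hence, if $\theta_{13}$ and $\Delta m^2_{21}/\Delta m^2_{31}$ are also counted as $O(\eta)$, they affect the sterile contribution only at $O(\eta^3)$. Their standard effects are already included in three-flavor fits.

Three limiting cases are of interest.

1. **Vacuum.** The NC depletion is $P_{\mu s}=\sum_j|\chi_j(1)+iu_j^*\sin\Delta|^2$, with $|\chi(1)|\le|qa|\Delta^2/2$. At $r=\mp1$ it becomes $|b\pm a|^2\sin^2\Delta$, which reproduces both cancellations of Ref. [3]. They are the ends of a single valley $b=ra$, along which
$$P_{\mu s}\le\tfrac14q^2|a|^2\Delta^4,\qquad \epsilon\ge\tfrac12q|a|^2. \tag{10}$$
Near an edge the NC signal vanishes quadratically in the small splitting, while the shift vanishes only linearly.

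2. **Uniform matter.** Appendix B gives
$$2\epsilon=q|a|^2+K(r\Delta+v)\,|vu+\Delta qa|^2, \tag{11}$$
$$K(k)=\frac1{k^2-\Delta^2}+\frac{2\Delta(\cos k-\cos\Delta)}{(k^2-\Delta^2)^2\sin\Delta}>0. \tag{12}$$
As a check, $v=0$ gives $\epsilon=|a|^2(\cos r\Delta-\cos\Delta)/(\Delta\sin\Delta)$. This agrees with the exact vacuum expression $\mathrm{Re}\,S=(1-|a|^2)\cos\Delta+|a|^2\cos r\Delta$.

3. **Long paths through the Earth.** For $|v|\gg1$, Eq. (11) tends to $2\epsilon=q|a|^2+|u|^2$. For $\theta_{24}=0$ this is $\epsilon=s_{34}^2/2$. Matter freezes the sterile flavor, and oscillations are driven by $M^2_{\mu\tau}$ alone, which is reduced by a factor $c_{34}$.

## III. Relation to the fitted splitting

Let a three-flavor fit return $(1-\hat\epsilon)\Delta m^2$. For narrow bins with expected counts $N_i$, Eq. (8) changes the counts by $\epsilon_i\,\partial N_i/\partial\epsilon$. Minimizing $\chi^2$ with the other parameters fixed gives

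$$\hat\epsilon=\langle\epsilon\rangle\equiv\sum_i\omega_i\epsilon_i,\qquad \omega_i\propto\frac{(\partial N_i/\partial\epsilon)^2}{N_i},\qquad\sum_i\omega_i=1. \tag{13}$$

The weights are non-negative, so the sign of the shift survives.

In vacuum we can allow large mixing and let the depth of the dip float as well. Suppose all new states lie in the gap, and let $w_0$ and $w_3$ be the $\nu_\mu$ weights of the two standard levels. Fit $1-A\sin^2[(1-\hat\epsilon)\Delta]$ to the exact probability over the first dip, with any positive weights. Appendix A proves that

$$2\hat\epsilon\ \ge\ \frac14\sum_jq_j|a_j|^2\,\big[w_0(1+r_j)(3+r_j)+w_3(1-r_j)(3-r_j)\big] \tag{14}$$

to all orders in the mixing. For $w_0=w_3=\frac12$, this retains at least three quarters of the first term in Eq. (9).

The numerical estimates below need further assumptions:

- The ordering is known independently to be normal.
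- The fit uses only the first dip.
- Nuisance parameters enlarge the error $\sigma$ on $\hat\epsilon$ but do not bias it.
- Changes in the $\nu_\tau$ and NC backgrounds of the muon sample are negligible.

We take $\sigma=0.6\%$ as a benchmark, including the energy scale. JUNO with Daya Bay has reached the percent level [13] and should reach 0.2% [14]. Reference [11] finds that DUNE and JUNO would fix $y$ to $\pm0.12$, which is equivalent to 0.37% in $\Delta m^2$. The full range of $\delta_{CP}$ moves $y$ by about as much. Sub-percent precision is also forecast for atmospheric neutrinos [15].

If the two measurements agree, the limit is

$$2\hat\epsilon<2\times1.645\,\sigma=0.020\,\frac{\sigma}{0.6\%}. \tag{15}$$

No simulation has been performed. All estimates are evaluations of the formulas given here.

## IV. Results

### A. Reach in $\theta_{34}$ when $\theta_{24}=0$

Averaging Eq. (11) with the weights of Eq. (13) introduces three coefficients:

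$$C_2=\langle v^2K\rangle,\qquad C_1=\langle v\Delta K\rangle,\qquad C_0=\langle\Delta^2K\rangle. \tag{16}$$

For mixing with $\nu_\tau$ only,

$$2\hat\epsilon=\sum_jC_2(r_j)\,|U_{\tau j}|^2. \tag{17}$$

The DUNE beam has $v\simeq0.37$ and $C_2\simeq0.015$ at the dip, so beams still measure almost the true splitting. Atmospheric neutrinos do not.

Table I evaluates the coefficients at $\Delta=\pi/2$ for five chords. We use equal weights in $\cos\theta_z$ and a 2:1 ratio of neutrinos to antineutrinos. Each chord is given its approximate mean density, which is crude for the one that crosses the core. The true weights depend on the detector.

| $-\cos\theta_z$ | 0.1 | 0.3 | 0.5 | 0.7 | 0.9 | $C_2$ | $C_1/C_2$ |
|---|---|---|---|---|---|---|---|
| $\lvert v\rvert$ | 0.4 | 1.3 | 2.5 | 3.8 | 7.6 | | |
| $r=-1$ | 0.02 | 0.17 | 0.58 | 1.09 | 1.47 | 0.66 | 0.25 |
| $r=0$ | 0.02 | 0.18 | 0.55 | 0.96 | 1.06 | 0.55 | 0.15 |
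| $r=+1$ | 0.02 | 0.16 | 0.48 | 0.84 | 1.07 | 0.51 | 0.01 |

*Table I. The response $v^2K$ on each chord, and the resulting averages.*

Equations (15) and (17) then give

$$\sin^2\theta_{34}\lesssim0.030\quad(\Delta m^2_{41}\ll\Delta m^2_{31}),\qquad \sin^2\theta_{34}\lesssim0.04\quad(\text{whole gap}). \tag{18}$$

This is about twice as strong as the best NC projections [3, 5], and three to four times as strong as the default one of Ref. [3]. The method reaches $0.07$ once $\sigma\simeq1.1\%$.

Existing data do not yet give an improvement. In units of $10^{-3}$ eV², DeepCore finds $\Delta m^2_{32}=2.40^{+0.05}_{-0.04}$ [16], while T2K and NOvA find $2.43^{+0.04}_{-0.03}$ [17]. This suggests $\hat\epsilon=(1.2\pm2.3)\%$ and $\sin^2\theta_{34}\lesssim0.2$.

### B. Testing the regions where the neutral-current signal cancels

A cancellation in $P_{\mu s}$ needs $\theta_{24}\ne0$, and then the beam splitting is shifted too. For one new state and $w_0=w_3=c_{24}^2/2$, Eq. (14) becomes

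$$\hat\epsilon\ \ge\ \frac{(1-r^2)(3+r^2)}{32}\,\sin^22\theta_{24}, \tag{19}$$

for any $\theta_{34}$ and $\delta_{24}$. This is a vacuum result. At second order, Eq. (9) shows that matter cannot bring $\epsilon$ below $q|a|^2/2$ in any bin.

For example, $\theta_{24}=30^\circ$ at $\Delta m^2_{41}=3\times10^{-4}$ or $2.3\times10^{-3}$ eV² gives $\hat\epsilon\ge3\%$, five times the benchmark error. The charged-current sample of DUNE, compared with JUNO, therefore tests the valley of Eq. (10). Table II lists the limits.

The gain fades very close to degeneracy. The value $\Delta m^2_{41}=10^{-4}$ eV² plotted in Ref. [3] lies only about $5\times10^{-5}$ eV² above $m_0^2$. There the shift guaranteed at $30^\circ$ is 0.7%, too small for an exclusion at our benchmark.

The two mass orderings differ by about 2% in this comparison, and the normal one has the lower $\nu_\mu$ splitting [10]. A state with $q|a|^2\simeq0.04$ could thus make the inverted ordering look normal in this test. This is why we require an independent determination of the ordering.

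### C. Limits with $\theta_{24}$ and $\delta_{24}$ free

For a general state in the gap, the average of Eq. (11) can be written as

$$2\hat\epsilon=q|a|^2+C_2\Big|u+q\frac{C_1}{C_2}a\Big|^2+q^2\Big(C_0-\frac{C_1^2}{C_2}\Big)|a|^2 .$$

The last term is non-negative by the Cauchy–Schwarz inequality. Now decompose

$$b=\Big(u+q\frac{C_1}{C_2}a\Big)+\Big(r-q\frac{C_1}{C_2}\Big)a .$$

Applying the same inequality to this sum, and adding the contributions of all states, we find

$$\sum_j\frac{|U_{\tau j}|^2}{F(r_j)}\le2\hat\epsilon,\qquad F(r)=\frac1{C_2}+\frac{\left[r-(1-r^2)\,C_1/C_2\right]^2}{1-r^2}. \tag{20}$$

This second-order bound holds for any number of states inside the gap, with all $U_{\mu j}$ and all phases free. Its divergence at $r=\pm1$ is unavoidable. There the new state is degenerate with a standard one, and $U_{\tau j}$ can be changed by a mere change of basis.

Table II uses the rounded least favorable values of Table I: $C_2=0.5$ and $|C_1|/C_2=0.25$, with the unfavorable sign.

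| $\lvert r\rvert$ | $\Delta m^2_{41}$ ($10^{-3}$ eV²) | $\sin^2\theta_{24}$, beam | $\lvert U_{\tau4}\rvert^2$, atmospheric |
|---|---|---|---|
| 0 | 1.3 | 0.027 | 0.041 |
| 0.6 | 0.54 or 2.0 | 0.039 | 0.058 |
| 0.8 | 0.30 or 2.3 | 0.065 | 0.084 |
| 0.9 | 0.17 or 2.4 | 0.13 | 0.13 |

*Table II. Estimated upper limits for $\sigma=0.6\%$, from Eq. (19) with $\theta_{24}<45^\circ$ and from Eq. (20). In each column the other angle and $\delta_{24}$ are free. Higher orders may affect the last atmospheric entry.*

For $|r|\le0.7$ the limit on $|U_{\tau4}|^2$ stays below $0.07$, the best value that Ref. [3] obtains with $\theta_{24}$ fixed to zero.

## V. Summary and conclusions

Sterile states inside the atmospheric gap are poorly constrained by current data, and their NC signal can cancel. We have shown that they lower the apparent $\nu_\mu$ splitting. Equation (9) establishes this at second order in the mixing, for any number of states and any density profile. Equation (14) establishes it to all orders in vacuum.

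For mixing with $\nu_\tau$ alone, we estimate a reach of $\sin^2\theta_{34}\simeq0.03$–$0.04$, about a factor of two beyond the DUNE NC projections. Equation (20) removes the assumption $\theta_{24}=0$, at a modest cost except near the edges of the gap.

These numbers rest on an assumed precision and on simplified zenith weights, so they need confirmation in a detector-level fit. We have not compared them point by point with the telescope simulations of Refs. [7, 8]. The method brings no gain at the eV scale. It also does not cover mixing with $\nu_e$, or additional states outside the gap that mix with $\nu_\mu$.

## Appendix A: Proof of the all-orders inequality

Let $w_k$ be the $\nu_\mu$ weight of level $k$. For each pair $p=(k,l)$ of distinct levels, set $W_p=w_kw_l$ and $t_p=|r_k-r_l|/2\le1$. The exact vacuum disappearance probability is $D=4\sum_pW_p\sin^2(t_p\Delta)$. Define

$$\lambda_*^2=\frac{\sum_pW_pt_p^4}{\sum_pW_pt_p^2}\le1,\qquad g(z)=z\cot z .$$

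The function $g$ is strictly decreasing on $(0,\pi)$.

We first show that $R=D/\sin^2(\lambda_*\Delta)$ is non-decreasing for $0<\Delta<\pi$. Its derivative has the sign of

$$T=\sum_pW_p\sin^2(t_p\Delta)\,[g(t_p\Delta)-g(\lambda_*\Delta)].$$

Using $g(z)=1-\sum_{n\ge1}2z^2/(n^2\pi^2-z^2)$, we obtain

$$T=\Delta^4\sum_pW_pt_p^2(\lambda_*^2-t_p^2)\,B(t_p\Delta),$$

$$B(z)=\frac{\sin^2z}{z^2}\sum_{n\ge1}\frac{2n^2\pi^2}{(n^2\pi^2-z^2)(n^2\pi^2-\lambda_*^2\Delta^2)}.$$

Since $\sin^2z/z^2=\prod_m(1-z^2/m^2\pi^2)^2$, each pole in $z$ cancels against one factor of the product. Every term of $B$ is then a product of positive decreasing factors, so $B$ decreases on $(0,\pi)$.

By the definition of $\lambda_*$, $\sum_pW_pt_p^2(\lambda_*^2-t_p^2)=0$. We may therefore replace $B(t_p\Delta)$ by $B(t_p\Delta)-B(\lambda_*\Delta)$ in $T$. Each summand is then non-negative, and $T\ge0$.

Next, fit $A\sin^2(\lambda\Delta)$ to $D$ at two or more distinct points $\Delta_i\in(0,\pi)$, with $A$ unconstrained. Consider any stationary point with $A>0$ and $0<\lambda\Delta_i<\pi$. For weighted least squares, or for a Poisson likelihood with positive fitted rates, the stationarity conditions read

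$$\sum_i\Omega_i\rho_i=\sum_i\Omega_i\rho_ig_i=0,\qquad \rho_i=\frac{D(\Delta_i)}{\sin^2(\lambda\Delta_i)}-A,\qquad g_i=g(\lambda\Delta_i),$$

with $\Omega_i>0$. They imply

$$\sum_{i<l}\Omega_i\Omega_l(\rho_i-\rho_l)(g_i-g_l)=0 .$$

Suppose $\lambda>\lambda_*$. Then $\sin(\lambda_*\Delta)/\sin(\lambda\Delta)$ is strictly increasing, because $g$ is decreasing. As $R$ is positive and non-decreasing, $\rho_i$ strictly increases with $\Delta_i$, while $g_i$ strictly decreases. Every term of the last sum is then negative, a contradiction. Hence $\lambda\le\lambda_*$.

Finally, with $\lambda=1-\hat\epsilon$,

$$2\hat\epsilon\ge1-\lambda^2\ge1-\lambda_*^2=\frac{\sum_pW_pt_p^2(1-t_p^2)}{\sum_pW_pt_p^2}.$$

The denominator is one quarter of the variance of $r_k$ with weights $w_k$, so it is at most $1/4$. In the numerator we keep only the pairs made of one new and one standard level. These have $t=(1\pm r_j)/2$ and $t^2(1-t^2)=q_j(1\pm r_j)(3\pm r_j)/16$, which gives Eq. (14).

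## Appendix B: The response in uniform matter

For constant $v$, $h=fe^{-ikx}$ with $k=r\Delta+v$. The double integral in $2\epsilon$ equals $|f|^2K$, where $K=\int_0^1e^{-ikx}\varphi\,dx$. Here $\varphi$ solves $-\varphi''-\Delta^2\varphi=e^{ikx}$ with $\varphi(0)=\varphi(1)=0$:

$$\varphi=\frac1{k^2-\Delta^2}\left[e^{ikx}-\frac{\sin[\Delta(1-x)]+e^{ik}\sin\Delta x}{\sin\Delta}\right].$$

The two boundary terms give complex conjugate contributions to $K$. Equation (12) then follows from

$$\int_0^1\cos kx\,\sin[\Delta(1-x)]\,dx=\frac{\Delta(\cos\Delta-\cos k)}{k^2-\Delta^2}.$$

The singularities at $k=\pm\Delta$ are removable.
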